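\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,esint,enumerate}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\newtheorem{thmIntro}{Theorem}
\newtheorem{propo}{Proposition}[section]
\newtheorem{lemma}[propo]{Lemma}
\theoremstyle{definition}
\newtheorem{de}{Definition}[section]
\newtheorem{open}{Open question}[section]
\numberwithin{equation}{section}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Rm}{Rm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Cset}{\mathbb{C}}
\newcommand{\Bset}{\mathbb{B}}
\newcommand{\Sset}{\mathbb{S}}
\newcommand{\Tset}{\mathbb{T}}
\newcommand{\Erel}{\mathcal{E}_{\mathrm{rel}}}

\title[Weak density in intrinsic Sobolev spaces]{Weak density of smooth maps in intrinsic higher order Sobolev spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

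\begin{document}

\begin{abstract}
Convent and Van Schaftingen proved that, when $kp<m$ is not an integer, the weak density of smooth maps in the intrinsic Sobolev space $\dot W^{k,p}(\Bset^m,N)$ forces $\pi_{\lfloor kp\rfloor}(N)$ to be trivial. We treat the case where $kp=n$ is an integer and $k\ge2$. Every compact manifold $N$ with $\pi_n(N)\not\simeq\{0\}$ and $\dim N\ge 3n+3$ carries a metric for which weak density fails. For manifolds of such dimension, weak density for all metrics is equivalent to the triviality of $\pi_n(N)$. For a given metric there is no topological criterion: weak density holds for the round sphere $\Sset^n$, and fails for another metric on $\Sset^n$ if $n$ is odd and $k\ge3$. When $k$ is odd, it holds for all metrics on $\Sset^n$ if and only if $n$ is even.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $N$ be a smooth compact connected manifold without boundary, endowed with a Riemannian metric $g$. Throughout, $k\ge2$ is an integer, $p\in[1,+\infty)$ and $kp<m$. Sobolev maps of order $k$ from the unit ball $\Bset^m$ into $N$ can be defined in two ways. An isometric embedding $\iota$ of $N$ into $\R^\nu$ gives the \emph{embedded space}
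\[
W^{k,p}_\iota(\Bset^m,N)=\{u\colon \Bset^m\to N : \iota\circ u\in W^{k,p}(\Bset^m,\R^\nu)\}.
\]
The \emph{intrinsic space} $\dot W^{k,p}(\Bset^m,N)$ of A.~Convent and J.~Van Schaftingen \cite{cvs} consists of the $k$ times colocally weakly differentiable maps whose covariant derivative $\nabla^k u$ lies in $L^p$. It contains the embedded space and can be larger, because a map can run along a geodesic at a high speed while $\nabla^k u$ stays small \cite[propositions 5.1 and 5.6]{cvs}.

We say that smooth maps are \emph{weakly dense} in $\dot W^{k,p}(\Bset^m,N)$ if each of its elements is the almost everywhere limit of a sequence $(u_\ell)$ in $C^\infty(\overline{\Bset}{}^m,N)$ such that
\[
\sup_{\ell}\int_{\Bset^m}|\nabla^k u_\ell|^p<+\infty .
\]
If $kp$ is \emph{not an integer}, weak density implies $\pi_{\lfloor kp\rfloor}(N)\simeq\{0\}$ \cite[propositions 3, 5.7 and 5.10]{cvs}. For an integer $kp$, that work obtains the same conclusion only from strong density.

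Integer exponents are the delicate ones for the embedded space too. There, strong density is equivalent to $\pi_{\lfloor kp\rfloor}(N)\simeq\{0\}$ \cite{bethuel91,bpvs15}. If $kp=n$ is an integer, weak density holds for every $(n-1)$-connected target \cite{hajlasz,bpvs13}, and in $W^{2,2}_\iota(\Bset^5,\Sset^3)$ \cite{hr}. F.~Bethuel \cite{bethuel20} discovered that it fails in $W^{1,3}(\Bset^4,\Sset^2)$. A.~Detaille and J.~Van Schaftingen \cite{dvs} extended this to the targets $\Sset^{2j}$ with $n=4j-1$, built for every $n\ge2$ a counterexample with infinite fundamental group, and covered higher orders. These results do not depend on the metric of $N$.

\bigbreak

Our first result extends the necessary condition of \cite{cvs} to integer exponents, and turns it into a characterization.

\begin{thmIntro}\label{thmMain}
Assume that $kp$ is not an integer or that $\dim N\ge 3kp+3$. Then smooth maps are weakly dense in $\dot W^{k,p}(\Bset^m,(N,g))$ for every metric $g$ if and only if $\pi_{\lfloor kp\rfloor}(N)\simeq\{0\}$.
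\end{thmIntro}

The main point is the necessity when $kp=n$ is an integer (proposition~\ref{propInteger}). \emph{Any} nontrivial element of $\pi_n(N)$, even of finite order, is an obstruction for a suitable metric, and one metric serves for all $m>n$ and all $(k,p)$ with $kp=n$. This includes $(n-1)$-connected targets, for which weak density holds in the embedded space.

To prove it, we place in $N$ a family of flat totally geodesic leaves of dimension $n+1$, with topologically nontrivial holes that are arbitrarily far from each other. A map that parametrizes a leaf spends intrinsic energy only near the holes, whereas smooth approximations have to pay for connecting them.

The sufficiency needs no assumption on $\dim N$. It comes from an approximation of intrinsic maps by maps of the embedded space (proposition~\ref{propEmbedded}), which we also need for the next result.

\bigbreak

We next consider spheres of dimension $kp$, whose relevant homotopy group is nontrivial.

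\begin{thmIntro}\label{thmSphere}
Assume that $kp=n$ is an integer.
\begin{enumerate}[(i)]
\item If $g$ is the round metric, or has constant nonzero sectional curvature on some nonempty open set, then smooth maps are weakly dense in $\dot W^{k,p}(\Bset^m,(\Sset^n,g))$.
\item If $n=2$, or if $n$ is even and $k$ is odd, the same holds for every metric $g$ on $\Sset^n$.
\item If $n$ is odd and $k\ge3$, there is a metric $g$ on $\Sset^n$ for which smooth maps are not weakly dense in $\dot W^{k,p}(\Bset^m,(\Sset^n,g))$.
\end{enumerate}
\end{thmIntro}

For instance, weak density in $\dot W^{3,1}(\Bset^4,\Sset^3)$ \emph{depends on the metric} of $\Sset^3$. All three assertions rely on a Gagliardo--Nirenberg inequality for the Jacobian, valid where the target is curved (proposition~\ref{propJacobian}).

Theorem~\ref{thmSphere} also explains the form of theorem~\ref{thmMain}. By (ii), the bound on the dimension cannot be weakened to $\dim N\ge kp$. By (i) and the sufficiency in theorem~\ref{thmMain}, weak density holds for a product of round spheres $\Sset^{n}\times\Sset^{j}$ whenever $j>n=kp$, so that the quantification over the metrics cannot be dropped, for any $k\ge 2$. We do not determine the optimal bound on the dimension, nor the remaining cases for spheres (open question~\ref{openQuestion}).

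In our positive results, the covariant derivatives of order at most $k$ also converge in measure. Both theorems therefore remain true for the more demanding notion of weak approximation used in \cite[propositions 5.7 and 5.10]{cvs}.

\section{Intrinsic Sobolev maps into compact manifolds}

We set $n=\lfloor kp\rfloor\ge2$, we identify $N$ with $\iota(N)$, and we denote by $P_y$ the orthogonal projection onto $T_yN$. Covariant derivatives are viewed as tensors with values in $\R^\nu$, and $D$ is the ordinary derivative. A map is \emph{ACL} if it has a representative that is absolutely continuous on almost every line parallel to the axes. We write $\langle\xi\rangle=(1+|\xi|^2)^{1/2}$.

\subsection{Covariant derivatives along lines}
We use the intrinsic space only through the following description. The normalization $\xi/\langle\xi\rangle$ goes back to \cite{hm}; see also \cite[proposition 3.2]{cvs}.

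\begin{lemma}\label{lemACL}
Let $\Omega$ be a ball. A map $u\colon\Omega\to N$ belongs to $\dot W^{k,p}(\Omega,N)$ if and only if there are $\xi_0=u,\xi_1,\dots,\xi_k\in L^p$ such that, for $j<k$, the field $\xi_j$ is ACL and $\xi_{j+1}=P_uD\xi_j$. In this case $\xi_j=\nabla^ju$, the map
\[
\mathbf c[u]=\bigl(u,\langle\xi_j\rangle,\xi_j/\langle\xi_j\rangle\bigr)_{1\le j<k}
\]
belongs to $W^{1,p}(\Omega)$, and for $1\le j<k$ we have $|\nabla^ju|\in W^{1,p}(\Omega)$ with
\begin{equation}\label{kato}
\bigl|D|\nabla^ju|\bigr|\le|\nabla^{j+1}u| .
\end{equation}
\end{lemma}

\begin{proof}
Let $u\in \dot W^{k,p}(\Omega,N)$. By \cite[proposition 3.8]{cvs}, $\xi_j=\nabla^ju$ is colocally weakly differentiable for $j<k$, with covariant derivative $\xi_{j+1}$. As $N$ is compact, we may compose $\xi_j$ with any $C^1$ function that is constant for large $|\xi|$. Smooth truncations of $\langle\xi_j\rangle$ thus have weak gradients bounded by $|\xi_{j+1}|$. Since $\xi_j$ is finite almost everywhere, the Poincar\'e inequality and a downward induction give $\langle\xi_j\rangle\in W^{1,p}$, and then $u\in W^{1,p}$.

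The normal part of the derivative of $\xi_j$ is given by the second fundamental form and is bounded by $C|\xi_1||\xi_j|$. If $\chi$ is a cut-off function, the gradient of $\chi(\langle\xi_j\rangle/t)\,\xi_j/\langle\xi_j\rangle$ is therefore bounded by $C(|\xi_1|+|\xi_{j+1}|)$, uniformly in $t\ge1$. Hence $\mathbf c[u]\in W^{1,p}$, the fields $\xi_j$ are ACL, and \eqref{kato} follows by differentiating along lines.

Conversely, the iterated tangent map $T^ju$ of \cite{cvs} and $(x,\xi_0,\dots,\xi_j)$ are smooth functions of each other. For $j<k$, a $C^1_c$ function of $T^ju$ is thus ACL, with a gradient bounded by $C(1+|\xi_{j+1}|)$, and so it is weakly differentiable.
\end{proof}

If $S$ is a sphere or a box of dimension $n\le kp$, then $W^{1,kp/(j+1)}(S)\subset L^{kp/j}(S)$ for $1\le j<k$. Whenever \eqref{kato} holds on $S$, we deduce that
\begin{equation}\label{sobolev}
\|\nabla^ju\|_{L^{kp/j}(S)}\le C\sum_{i=1}^k\|\nabla^iu\|_{L^p(S)}\qquad(1\le j\le k).
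\end{equation}

The derivative $D^ju$ is a sum of products $\nabla^{i_1}u\cdots\nabla^{i_l}u$ with $i_1+\dots+i_l=j$, whose coefficients are smooth functions of $u$, and the same is true with $D$ and $\nabla$ exchanged. Thus $u\in W^{k,p}_\iota$ as soon as $\nabla^ju\in L^{kp/j}$ for $1\le j\le k$. By the Gagliardo--Nirenberg inequality, convergence in $W^{k,p}_\iota$ implies the convergence of $\nabla^j u$ in $L^{kp/j}$.

\subsection{Composition with generic smooth maps}

\begin{lemma}\label{lemComposition}
Let $\Omega\subseteq\R^d$ be open and let $u\in\dot W^{k,p}_{\mathrm{loc}}(\Omega,N)$. There is a summable Borel function $\omega_u\colon\Omega\to[0,+\infty]$ with the following property. If $\Phi\colon O\subseteq \R^m\to\Omega$ is smooth and $\omega_u\circ\Phi\in L^1_{\mathrm{loc}}(O)$, then $u\circ\Phi\in\dot W^{k,1}_{\mathrm{loc}}(O,N)$ and, for $1\le i\le k$,
\begin{equation}\label{chain}
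|\nabla^i(u\circ\Phi)|\le C\sum_{l=1}^i|\nabla^lu|\circ\Phi\sum_{\substack{i_1+\dots+i_l=i\\ i_1,\dots,i_l\ge1}}|D^{i_1}\Phi|\cdots|D^{i_l}\Phi| .
\end{equation}
\end{lemma}

\begin{proof}
This is Fuglede's argument. Fix Borel representatives, write $\mathbf c=\mathbf c[u]$, and take smooth maps $\mathbf c_\ell$ with $\|\mathbf c_\ell-\mathbf c\|_{W^{1,1}(\Omega)}\le2^{-\ell}$. Set $\omega_u=\sum_\ell(|\mathbf c_\ell-\mathbf c|+|D\mathbf c_\ell-D\mathbf c|)$, and set $\omega_u=+\infty$ on the null set where the pointwise relations between $\mathbf c$, $D\mathbf c$ and the $\nabla^ju$ fail. Then $\mathbf c_\ell\circ\Phi\to\mathbf c\circ\Phi$ in $W^{1,1}_{\mathrm{loc}}$ and $D(\mathbf c\circ\Phi)=(D\mathbf c\circ\Phi)D\Phi$. Hence $(\nabla^ju)\circ\Phi$ is ACL for $j<k$, with covariant derivative $((\nabla^{j+1}u)\circ\Phi)[D\Phi]$. We conclude by the Leibniz rule.
\end{proof}

By lemma~\ref{lemACL}, a closed set that is missed by almost every line parallel to the axes is removable, provided the covariant derivatives belong to $L^p$.

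\begin{lemma}\label{lemCutoff}
Let $d\le m$, $0<s<1$, $y_0\in N$ and $U\in\dot W^{k,p}(\Bset^d,N)$. There is a map $W\in\dot W^{k,p}(\R^m,N)$ such that $W(x)=U(x')$ for $x=(x',x'')\in\Bset^m_s$, $W=y_0$ outside $\Bset^m_2$, and
\[
\sum_{j=1}^k\int_{\R^m}|\nabla^jW|^p\le C_s\Bigl(1+\sum_{j=1}^k\int_{\Bset^d}|\nabla^jU|^p\Bigr).
\]
\end{lemma}

\begin{proof}
Let $\varepsilon=(1-s)/4$ and let $\chi\in C^\infty_c(\Bset^m_{1-2\varepsilon},[0,1])$ be equal to $1$ on $\Bset^m_{s+\varepsilon}$. For $z\in\Bset^m_\varepsilon$, set $\Phi_z(x)=z'+\chi(x-z)(x'-z')$. Taking $x-z$ as a new variable, we get $\int_{\Bset^m_\varepsilon}\int_{\Bset^m_2}h\circ\Phi_z\,dx\,dz\le C\int_{\Bset^d}h$ for every Borel function $h\ge0$. By lemma~\ref{lemComposition}, $U\circ\Phi_z$ satisfies the estimate for some $z$. This map is constant outside $\Bset^m_{1-\varepsilon}$. On $\Bset^m_2\setminus\Bset^m$ we join its value to $y_0$ radially, along a smoothly reparametrized minimizing geodesic.
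\end{proof}

\subsection{Weakly converging sequences}

\begin{lemma}\label{lemLower}
Let $\Omega$ be a ball. If $(u_\ell)$ is a sequence in $C^\infty(\overline\Omega,N)$ that converges almost everywhere and if $(\nabla^ku_\ell)$ is bounded in $L^p(\Omega)$, then so is $(\nabla^ju_\ell)$ for $1\le j\le k$.
\end{lemma}

\begin{proof}
Let $Q\subset\Omega$ be a cube. The one-dimensional interpolation inequality, written in parallel frames along segments, gives for $j\ge1$ and $\tau>0$
\[
\|\nabla^{j+1}u_\ell\|_{L^1(Q)}\le\tau\|\nabla^{j+2}u_\ell\|_{L^1(Q)}+C_\tau\|\nabla^{j}u_\ell\|_{L^1(Q)} .
\]
By induction, $\|\nabla^ju_\ell\|_{L^1(Q)}\le C(1+S_\ell)$ for $j\le k$, where $S_\ell=\|Du_\ell\|_{L^1(Q)}$. If $(S_\ell)$ is bounded, we conclude by \eqref{kato} and the Poincar\'e inequality in $\Omega$.

Otherwise $S_\ell\to\infty$ along a subsequence. The functions $|\partial_iu_\ell|/S_\ell$ are bounded in $W^{1,1}(Q)$, so we may assume that they converge in $L^1(Q)$, and for some $i$ the limit $\phi$ is not zero. Fix $t>0$ and let $h=t/S_\ell$. The curve $s\in[0,1]\mapsto u_\ell(x+she_i)$ has an initial speed that tends to $t\phi(x)$. The integral of its covariant acceleration is at most $h^2\int_0^1|\nabla^2u_\ell|(x+she_i)\,ds$, which tends to $0$. Both limits hold locally in measure with respect to $x$. Comparing this curve with a geodesic, we get $d_N(u_\ell(x+he_i),u_\ell(x))\to t\phi(x)$ on the set where $t\phi$ is less than the injectivity radius. For small $t$, this contradicts the convergence of $(u_\ell)$ in $L^1$.
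\end{proof}

\section{Obstructions to the weak approximation}

This section is devoted to the necessity in theorem~\ref{thmMain}.

\subsection{Noninteger exponents}
The next statement is that of \cite{cvs}. We recall the argument, since we do not assume that the derivatives converge.

\begin{propo}\label{propNoninteger}
If $kp>n$ and $\pi_n(N)\not\simeq\{0\}$, then smooth maps are not weakly dense in $\dot W^{k,p}(\Bset^m,N)$.
\end{propo}

\begin{proof}
Let $\alpha\in C^\infty(\Sset^n,N)$ be \emph{essential}, that is, not homotopic to a constant, and let $u(x)=\alpha(x'/|x'|)$ with $x'\in\R^{n+1}$. Suppose that $(u_\ell)$ approximates $u$ weakly. By lemma~\ref{lemLower}, Fatou's lemma and \eqref{sobolev}, on some sphere $\partial \Bset^{n+1}_r\times\{x''\}$ a subsequence converges almost everywhere and is bounded in $W^{1,kp}$. It then converges uniformly, which is impossible since its terms are not essential.
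\end{proof}

\subsection{The relaxed energy}
From now on in this section, $kp=n$. For a ball $\Omega$ we set
\[
\Erel(u,\Omega)=\inf\Bigl\{\liminf_{\ell\to\infty}\int_\Omega|\nabla^ku_\ell|^p : u_\ell\in C^\infty(\overline\Omega,N),\ u_\ell\to u\text{ almost everywhere}\Bigr\}.
\]
We first adapt the uniform boundedness principle of \cite{hl,mvs}.

\begin{lemma}\label{lemUniform}
If smooth maps are weakly dense in $\dot W^{k,p}(\Bset^m,N)$, then there is $C>0$ such that, for every $R>0$ and $U\in\dot W^{k,p}(\Bset^{n+1}_{2R},N)$,
\begin{equation}\label{uniform}
\Erel(U,\Bset_R^{n+1})\le C\Bigl(R+\sum_{j=1}^kR^{(j-k)p}\int_{\Bset_{2R}^{n+1}}|\nabla^jU|^p\Bigr).
\end{equation}
\end{lemma}

\begin{proof}
By scaling we take $R=1/2$. Suppose that there are maps $U_i$ with $\Erel(U_i,\Bset^{n+1}_{1/2})\ge4^iE_i$, where $E_i=1+\sum_j\int|\nabla^jU_i|^p$. Let $W_i$ be given by lemma~\ref{lemCutoff} with $s=3/4$. By Fatou's lemma in the variable $x''$, we have $\Erel(W_i,\Bset^m_2)\ge c\,4^iE_i$.

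Define $r_i$ by $r_i^{m-n}=2^{-i}/E_i$. As $\sum r_i<\infty$, for $i$ large there are disjoint balls $B_{2r_i}(a_i)\subset\Bset^m$ that accumulate at one point only. Set $u(x)=W_i((x-a_i)/r_i)$ on these balls and $u=y_0$ elsewhere. Then $\int|\nabla^ju|^p\le C\sum2^{-i}$ for $1\le j\le k$, so that $u\in\dot W^{k,p}(\Bset^m,N)$. However $\Erel(u,\Bset^m)\ge c\,2^i$ for every large $i$.
\end{proof}

The second lemma says that a change of homotopy class has a definite cost, in which only the derivative of highest order appears.

\begin{lemma}\label{lemBubble}
There is $\varepsilon_0>0$ with the following property. Let $S$ be the boundary of a ball of $\R^{n+1}$, and let $u_\ell$ be smooth maps from the closed ball to $N$. If $(u_\ell)$ converges almost everywhere on $S$ to an essential continuous map and if $\sum_{j=1}^k\int_S|\nabla^ju_\ell|^p$ is bounded, then $\limsup_{\ell}\int_S|\nabla^ku_\ell|^p\ge\varepsilon_0$.
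\end{lemma}

\begin{proof}
By scaling, $S=\Sset^n$. Set
\[
c_j=\lim_{\sigma\to0}\,\limsup_{\ell\to\infty}\,\sup_{E\subset S,\ |E|\le\sigma}\|\nabla^ju_\ell\|_{L^{n/j}(E)} .
\]
The measure of $E_{t,\ell}=\{x\in S:|\nabla^ju_\ell|>t\}$ tends to $0$ as $t\to\infty$, uniformly in $\ell$. For $j<k$ and large $t$, the Sobolev--Poincar\'e inequality for $(|\nabla^ju_\ell|-t)_+$ and \eqref{kato} give
\[
\|\nabla^ju_\ell\|_{L^{n/j}(E)}\le t|E|^{j/n}+C\|\nabla^{j+1}u_\ell\|_{L^{n/(j+1)}(E_{t,\ell})}.
\]
Thus $c_j\le Cc_{j+1}$, and $c_1\le C\limsup_\ell\|\nabla^ku_\ell\|_{L^p(S)}$.

Suppose that $c_1$ is small. We argue as in \cite{su}. By the Poincar\'e inequality there is $r>0$ such that, for large $\ell$, the averages of $u_\ell$ on all geodesic balls of radius at most $r$ lie in a thin tubular neighbourhood of $N$. We may assume the same for the limit map. The averages at radius $r$ converge uniformly. Projecting onto $N$, we see that $u_\ell|_S$ is homotopic to the limit for large $\ell$, a contradiction.
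\end{proof}

\subsection{Integer exponents}

\begin{propo}\label{propInteger}
Let $n\ge2$ and $\pi_n(N)\not\simeq\{0\}$. Assume that $\dim N\ge3n+3$, or that $N$ is stably parallelizable and $\dim N\ge2n+3$. Then $N$ has a metric $g$ such that, for all $m>n$, $k\ge2$ and $p\ge1$ with $kp=n$, smooth maps are not weakly dense in $\dot W^{k,p}(\Bset^m,(N,g))$.
\end{propo}

The metric is provided by the following lemma.

\begin{lemma}\label{lemMetric}
Under these assumptions, there are a metric $g$ on $N$ and constants $C_j$ with the following property. Let $L\ge 3$ and $\Sigma=\{0,(L,\dots,L)\}+2L\Z^{n+1}$. There is a map $U\in C^\infty(\R^{n+1}\setminus\Sigma,N)$ such that
\begin{enumerate}[(i)]
\item $|DU|\le C_1$ and $\nabla^2U=0$ where $\dist(x,\Sigma)>1$,
\item $|\nabla^jU|\le C_j\dist(x,\Sigma)^{-j}$ where $\dist(x,\Sigma)\le1$,
\item $U$ is essential on $\partial B_\rho(a)$ for every $a\in2L\Z^{n+1}$ and $0<\rho<L$.
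\end{enumerate}
\end{lemma}

\begin{proof}
\emph{The model.} Let $\Tset=\R/2\pi\Z$ and $a_\pm=\pm(\frac\pi2,\dots,\frac\pi2)\in\Tset^{n+1}$. Let $Y$ be the complement in $\Tset^{n+1}$ of the open balls of radius $1/8$ centred at $a_\pm$. We endow the manifold $X=\Tset^{n+1}\times\operatorname{int}Y\times\R$, with coordinates $(x,\theta,t)$, with the metric
\[
g_X=\sum_{i=1}^{n+1}dx_i^2+\sum_{i=1}^{n+1}\bigl(d\theta_i-(t+\sin^2\theta_i)\,dx_i\bigr)^2+dt^2 .
\]
Let $X_0\subset X$ be the compact set where $\dist(\theta,a_\pm)\ge1/4$ and $0\le t\le1$.

\emph{The metric on $N$.} By Hopf's extension theorem there is a smooth map $h\colon Y\to\Sset^n$ that has degrees $1$ and $-1$ on the two components of $\partial Y$. Let $\alpha\colon\Sset^n\to N$ be essential. Since $\dim N>2\dim Y$, the map $\alpha\circ h$ is homotopic to an embedding. The manifold $Y$ has the homotopy type of an $n$-dimensional complex. The normal bundle of the embedding either has rank at least $2n+2$, or is stably trivial of rank at least $n+2$. In both cases it has $n+2$ independent sections. Moreover $\Tset^{n+1}\times\R$ is diffeomorphic to an open subset of $\R^{n+2}$. We thus obtain an embedding $e\colon X\to N$ homotopic to $(x,\theta,t)\mapsto\alpha(h(\theta))$.

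On a tubular neighbourhood of $e(X)$, take a metric that induces $g_X$ and is invariant under the multiplication by $-1$ in the fibres. As the fixed set of an isometry, $e(X)$ is totally geodesic. We let $g$ be any metric on $N$ that agrees with this one near $e(X_0)$.

\emph{The leaves.} Choose $t\in(0,1]$ such that
\[
L=\int_0^\pi\frac{d\theta}{t+\sin^2\theta}=\frac{\pi}{\sqrt{t(1+t)}} .
\]
Let $\vartheta$ solve $\vartheta'=t+\sin^2\vartheta$ with $\vartheta(0)=\pi/2$. Then $\vartheta(s+L)=\vartheta(s)+\pi$, and each derivative of $\vartheta$ is bounded independently of $L$. The map $\Theta(x)=(\vartheta(x_1),\dots,\vartheta(x_{n+1}))$ induces a diffeomorphism from $\R^{n+1}/2L\Z^{n+1}$ onto $\Tset^{n+1}$, and $\Theta^{-1}(\{a_\pm\})=\Sigma$. Since $\vartheta'>1/2$ when $\vartheta$ is within $1/4$ of $\pm\pi/2$, the map
\[
\Gamma(x)=(x,\Theta(x),t)
\]
sends $\{\dist(x,\Sigma)\ge1/2\}$ into $X_0$.

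By the differential equation, $\Gamma^*g_X=\sum dx_i^2$. As the projection $(x,\theta,t)\mapsto x$ does not increase lengths, $\Gamma$ sends short segments to minimizing geodesics of constant speed. Hence $\nabla^2\Gamma[v,v]=0$ for every $v$. By symmetry $\nabla^2\Gamma=0$, and so $\nabla^2(e\circ\Gamma)=0$.

\emph{The holes.} Fix a smooth function $\phi\colon[0,1]\to[\frac12,1]$ with $\phi=\frac12$ near $0$ and $\phi(s)=s$ near $1$. Set $\Psi(x)=a+\phi(|x-a|)\frac{x-a}{|x-a|}$ on $B_1(a)$ for $a\in\Sigma$, and $\Psi(x)=x$ elsewhere. The map $U=e\circ\Gamma\circ\Psi$ satisfies (i) and, as $X_0$ is compact, (ii). On the spheres in (iii), it is homotopic to the composition of $\alpha$ with a map of degree $\pm1$.
\end{proof}

\begin{proof}[Proof of proposition~\ref{propInteger}]
Take $g$ and $U$ from lemma~\ref{lemMetric}, with $L$ large, and let $R=L^{n+1}$. The ball $\Bset_{2R}^{n+1}$ contains at most $C(R/L)^{n+1}=CR^n$ points of $\Sigma$. Since $kp<n+1$, we have $\int_{\Bset_{2R}}|\nabla^kU|^p\le CR^n$, and $\int_{\Bset_{2R}}|\nabla^jU|^p\le CR^{n+1}$ for $j<k$. The right-hand side of \eqref{uniform} is therefore at most $CR^n$.

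Let $(u_\ell)$ approximate $U$ weakly in $\Bset_R^{n+1}$, and let $\tau>0$. This ball contains at least $cR^n$ of the disjoint balls $B_L(a)$ with $a\in2L\Z^{n+1}$. For each of them and for almost every $\rho\in(0,L)$, lemma~\ref{lemBubble} applied to a subsequence gives
\[
\liminf_{\ell\to\infty}\int_{\partial B_\rho(a)}\Bigl(|\nabla^ku_\ell|^p+\tau\sum_{j=1}^{k-1}|\nabla^ju_\ell|^p\Bigr)\ge\varepsilon_0 .
\]
We integrate in $\rho$ and sum over $a$. By Fatou's lemma and lemma~\ref{lemLower}, letting $\tau\to0$ yields $\Erel(U,\Bset_R^{n+1})\ge c\,\varepsilon_0LR^n$. Since $L$ is arbitrarily large, \eqref{uniform} fails, and lemma~\ref{lemUniform} gives the conclusion.
\end{proof}

\section{Approximation by maps of the embedded space}

In this section $kp<m$ need not be an integer. Our positive results start from the following proposition.

\begin{propo}\label{propEmbedded}
For every $u\in\dot W^{k,p}(\Bset^m,N)$, there are maps $v_\ell\in W^{k,p}_{\mathrm{loc}}(\R^m,\R^\nu)$ with values in $N$ such that $\nabla^jv_\ell\to\nabla^ju$ in $L^p(\Bset^m)$ for $0\le j\le k$.
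\end{propo}

Where the energy of $u$ concentrates, we collapse the domain onto an $n$-dimensional skeleton, on which \eqref{sobolev} is available. This creates energy in a transition layer. We choose the layer so that it carries a small part of the energy, and we treat it again at a smaller scale.

Given a parameter $\Lambda>0$, on which no constant will depend, we set
\[
f_i[u]=\frac{|\nabla^iu|}{\Lambda},\qquad F_\eta[u]=\sum_{i=1}^k\eta^if_i[u],\qquad F=F_1,\qquad G[u]=\sum_{i=1}^kf_i[u]^{kp/i}.
\]
All maps are in $\dot W^{k,p}_{\mathrm{loc}}(\R^m,N)$. An \emph{$\eta$-cube} is a cube of the grid $\eta\Z^m$, and $E_r=E+[-r,r]^m$. Unions of cubes are compared up to null sets. Let $T$ be the set of points that have at least $n+1$ coordinates in $\Z+\frac12$, and let $\delta\le\frac12$ be the distance to $T$ in the maximum norm. For a unit cube $Q$ we have $|Q\cap\{\delta<r\}|\le Cr^{n+1}$, so that $\int_Q\delta^{-kp}<\infty$.

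\subsection{Collapsing onto a skeleton}
The next lemma is a variant of the opening of \cite{bl} and the thickening of \cite{bpvs15}, in which all estimates are obtained by averaging.

\begin{lemma}\label{lemCollapse}
Given a map $u$, a finite union $U$ of unit cubes and $t\ge0$, there are a map $v$ equal to $u$ outside $U_4$ and a function $b\ge0$ such that, for every unit cube $Q$,
\begin{enumerate}[(i)]
\item $f_i[v]\le b+Ct\delta^{-i}$ for $1\le i\le k$, and $\int_Qb^p\le C\int_{Q_4}(F[u]-t)_+^p$,
\item $\int_QG[v]\le C\bigl(1+\int_{Q_4}G[u]\bigr)$,
\item $\int_QG[v]\le C\bigl(1+\int_{Q_4}F[u]^p\bigr)^k$ if $Q\subseteq U$.
\end{enumerate}
The constant $C$ depends only on $m$, $k$ and $p$.
\end{lemma}

\begin{proof}
\emph{Averaging.} Let $V$ be a finite union of unit cubes. Let $\Psi$ be a Borel map that sends each unit cube into itself, and let $\varrho\ge0$ satisfy $\int_Q\varrho\le C$ for every $Q$. Assume that $\Psi=\id$ and $\varrho=1$ outside $V$. We claim that, given at most five Borel functions $h\ge0$, there is a diffeomorphism $H$ with $|H-\id|\le1/8$, $|D^jH|\le C$ for $j\le k$, $H=\id$ outside $V_2$, and
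\begin{equation}\label{average}
\int_Q\varrho\;h\circ H\circ\Psi\le C\int_{Q_1}h\qquad\text{for every unit cube }Q.
\end{equation}

Take $\varphi\in C^\infty_c((-1,1)^m)$ equal to $1$ on $[-\frac12,\frac12]^m$, and set $H=\id+\sum_{a\in\Z^m\cap V_1}\varphi(\cdot-a)z_a$, where the $z_a$ are independent and uniformly distributed in a small fixed ball. If $Q\not\subseteq V$, then \eqref{average} is a change of variables. If $x\in Q\subseteq V$, the law of $H(\Psi(x))$ has a bounded density supported in $Q_1$, and so \eqref{average} holds in expectation. Each of these integrals depends on a bounded number of the $z_a$, and each $z_a$ enters a bounded number of integrals. We fix the $z_a$ one after the other. By Markov's inequality, we can do so while multiplying each of the conditional expectations concerned by a bounded factor. This proves the claim.

\emph{Opening.} Let $\beta$ be smooth and nondecreasing, with $\beta=0$ on $(-\infty,-1]$ and $\beta=1$ on $[1,\infty)$. For $0<\rho\le1/4$, let $S_\rho\colon\R^m\to\R^m$ act on each coordinate $s\in[l,l+1]$, $l\in\Z$, by $s\mapsto l+\beta((s-l-\frac12)/\rho)$. Take a cut-off function $\chi_1$ equal to $1$ on $U_1$ and supported in $U_2$, and set $\Psi_1=\id+\chi_1(S_{1/4}-\id)$. We apply the claim with $V=U_2$ and $\varrho=1$ to the functions $\omega_u$, $F[u]^p$, $(F[u]-t)_+^p$ and $G[u]$, and we set $u_1=u\circ H\circ\Psi_1$. By \eqref{chain}, for some constant $C_0$,
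\begin{gather*}
\int_QF[u_1]^p\le C\int_{Q_1}F[u]^p,\qquad \int_QG[u_1]\le C\Bigl(1+\int_{Q_1}G[u]\Bigr),\\
\int_Q(F[u_1]-C_0t)_+^p\le C\int_{Q_1}(F[u]-t)_+^p .
\end{gather*}
If $\sigma$ is an $n$-dimensional face of a cube of $U$, then on the box $\sigma_{1/4}$ the map $u_1$ depends on $n$ variables only. Let $\mathcal N$ be the union of these boxes. By \eqref{sobolev},
\[
\int_{Q_1\cap\mathcal N}G[u_1]\le C\Bigl(1+\int_{Q_3}F[u_1]^p\Bigr)^k .
\]

\emph{Thickening.} Let $\rho$ be a regularized distance to $T$, with $c\delta\le\rho\le\delta/2$ and $|D^j\rho|\le C\delta^{1-j}$. At most $n$ coordinates of a point $x\notin T$ are within $\rho(x)$ of $\Z+\frac12$. Hence $S(x)=S_{\rho(x)}(x)$ lies in an $n$-dimensional face of the cube that contains $x$, and $|D^jS|\le C\delta^{-j}$. Take a cut-off function $\chi_2$ equal to $1$ on $U$ and supported in $U_1$, and set $\Psi_2=\id+\chi_2(S-\id)$. Let $\tilde\delta=\delta$ on $U_1$ and $\tilde\delta=1$ elsewhere.

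We apply the claim with $V=U_1$ and $\varrho=\tilde\delta^{-kp}$ to $\omega_{u_1}$, $(F[u_1]-C_0t)_+^p$, $G[u_1]$ and $G[u_1]\mathbf 1_{\mathcal N}$. With the resulting diffeomorphism $\tilde H$, we set $\Phi=\tilde H\circ\Psi_2$ and $v=u_1\circ\Phi$. By \eqref{chain},
\[
f_i[v]\le C\tilde\delta^{-i}F[u_1]\circ\Phi\qquad\text{and}\qquad G[v]\le C\tilde\delta^{-kp}(1+G[u_1]\circ\Phi).
\]
Since $\Phi(U\setminus T)\subseteq\mathcal N$, the three assertions follow with $b=C\tilde\delta^{-k}(F[u_1]-C_0t)_+\circ\Phi$. The set $T$ has codimension $n+1\ge 3$ and is removable.
\end{proof}

\subsection{Passing to a smaller scale}
The next definition involves an integer $\lambda\ge12$ and constants $K\ge1$ and $\kappa,\gamma>0$. The set $A$ is the part of the domain that remains to be treated, and $B$ is the part that is treated at the current scale.

\begin{de}
A \emph{configuration at scale $\eta$} consists of a map $u$, a union $A$ of $\eta$-cubes, a finite union $B$ of $\eta$-cubes of $D=A_{\lambda\eta}$, and a summable function $w\ge0$ vanishing outside $D$, such that
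\begin{enumerate}[(a)]
\item $\fint_QF_\eta[u]^p\le K$ for every $\eta$-cube $Q\subseteq D$,
\item if moreover $Q\not\subseteq B$, then $\fint_QF_\eta[u]^p\le1$ and $f_k[u]\le w^{1/p}+\eta^{-k}$ on $Q$,
\item $\kappa\eta^{-kp}|B|\le\int_Bw$,
\item $\gamma G[u]\le w$ on $D\setminus A$.
\end{enumerate}
\end{de}

\begin{lemma}\label{lemStep}
One can choose $\lambda,K,\kappa,\gamma$ and $C_*$, depending only on $m,k,p$, so that the following holds. For every configuration at scale $\eta\le1$, there are a configuration $(u',A',B',w')$ at scale $\eta/\lambda$ with $D'\subseteq D$, and a set $M\subseteq D$ outside which $u'=u$, such that
\begin{equation}\label{step}
\eta^{-kp}|M|+\int_MF[u']^p+\int_{D\setminus D'}G[u']\le C_*\Bigl(\int w-\int w'\Bigr).
\end{equation}
\end{lemma}

\begin{proof}
Since $F\le\eta^{-k}F_\eta$, we may assume by scaling that $\eta=1$. We write $\mu=w\,dx$. The constants $C$ below depend only on $m,k,p$.

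\emph{Step 1: cubes outside $B$.} Let $Q$ be a unit cube as in (b). By \eqref{kato}, for $i<k$ and almost every $x\in Q$,
\[
f_i[u](x)\le\int_Qf_i[u]+C\int_Q\frac{f_{i+1}[u](y)}{|x-y|^{m-1}}\,dy .
\]
The integral operator is bounded on $L^p(Q)$ and on $L^\infty(Q)$. Starting from $f_k[u]\le w^{1/p}+1$, a downward induction gives $t=t(m,k,p)$ such that
\begin{equation}\label{good}
\int_Q(F[u]-t)_+^p\le C\mu(Q).
\end{equation}

\emph{Step 2: choice of the layer.} Let $\varepsilon\in(0,1)$, and let $r\ge0$ be the least multiple of $13$ such that $\mu(B_{r+13})\le(1+\varepsilon)\mu(B_r)$. It exists because $\mu$ is finite. Set $\sigma=\mu(B_r)$. By minimality and (c), $\sigma\ge(1+\varepsilon)^{r/13}\kappa|B|$, whereas $|B_{r+13}|\le(2r+27)^m|B|$. Hence
\begin{equation}\label{layer}
\mu(B_{r+13}\setminus B_r)\le\varepsilon\sigma\qquad\text{and}\qquad\kappa|B_{r+13}|\le C_\varepsilon\sigma .
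\end{equation}

\emph{Step 3: the new map.} Let $u'$ and $b$ be given by lemma~\ref{lemCollapse} for $U=A_4\cap B_{r+5}$ and the above $t$. Set
\[
M=U_4,\qquad A'=A_4\setminus B_{r+5},\qquad D'=A'_1 .
\]
Then $A\subseteq A'\cup M$, and $D'\subseteq D\setminus B_{r+4}$. For a unit cube $Q\subseteq M$ we have $Q_4\subseteq D\cap B_{r+13}$. If $Q\subseteq M\cap D'$, then $Q_4\subseteq B_{r+13}\setminus B_r$. By \eqref{good} and \eqref{layer},
\begin{equation}\label{estB}
\int_{M\cap D'}b^p\le C\varepsilon\sigma .
\end{equation}
If $Q\subseteq M\setminus A'$, then either $Q\subseteq U$ or $Q_4\subseteq D\setminus A$. We use lemma~\ref{lemCollapse}~(iii) and (a) in the first case, and lemma~\ref{lemCollapse}~(ii) and (d) in the second, to get
\begin{equation}\label{estG}
\gamma\int_QG[u']\le C\gamma K^k+C\mu(Q_4).
\end{equation}

\emph{Step 4: the new weight.} Let $L\ge1$, and let $Y$ be the union of the $\frac1\lambda$-cubes of $M\cap D'$ that meet $\{\delta<L/\lambda\}$. Thus $|Y|\le C(L/\lambda)^{n+1}|M|$. Set $w'=0$ outside $D'$, $w'=w$ on $D'\setminus M$, and
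\[
w'=b^p+\kappa\lambda^{kp}\mathbf 1_Y+\gamma G[u']\mathbf 1_{D'\setminus A'}\qquad\text{on }D'\cap M .
\]
By \eqref{layer}, \eqref{estB} and \eqref{estG},
\begin{equation}\label{newWeight}
\int_Mw'\le C\bigl(\varepsilon+C_\varepsilon L^{n+1}\lambda^{kp-n-1}+C_\varepsilon\gamma K^k/\kappa\bigr)\sigma .
\end{equation}
Let $B'$ be the union of $Y$ and of the unit cubes $Q\subseteq D'$ with $\int_Qw'\ge\kappa\lambda^{kp}$. Then (c) holds at scale $1/\lambda$. So does (d), because $A\subseteq A'\cup M$.

\emph{Step 5: choice of the constants.} For every unit cube $Q\subseteq D'$, we have $\int_QF[u']^p\le C$ by (b) and lemma~\ref{lemCollapse}~(i). Thus (a) holds at scale $1/\lambda$ with $K=C\lambda^m$.

Let now $Q'\not\subseteq B'$ be a $\frac1\lambda$-cube contained in a unit cube $Q\subseteq D'$, so that $\int_Qw'<\kappa\lambda^{kp}$. If $Q\subseteq M$, then $f_i[u']\le(w')^{1/p}+Ct(\lambda/L)^i$ on $Q'$. If $Q\not\subseteq M$, then $u'=u$ and $w'=w$ on $Q$, and (b) and \eqref{good} apply. In both cases $f_k[u']\le(w')^{1/p}+\lambda^k$ on $Q'$ when $L\ge Ct$, and
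\[
\Bigl(\fint_{Q'}F_{1/\lambda}[u']^p\Bigr)^{1/p}\le\frac{Ct}{L}+\frac t\lambda+C(\kappa\lambda^{kp+m})^{1/p}.
\]
Recall that $kp<n+1$. We choose successively $L$ large, $\varepsilon$ small, $\lambda$ large (which fixes $K$), $\kappa$ small and $\gamma$ small, so that the last right-hand side is at most $1$ and that of \eqref{newWeight} is at most $\sigma/2$. In particular (b) holds at scale $1/\lambda$.

\emph{Step 6: the estimate.} Since $\mu(D\setminus D')\ge\mu(B_r)=\sigma$, we have
\[
\int w-\int w'\ge\mu(D\setminus D')-\frac\sigma2\ge\frac12\mu(D\setminus D')\ge\frac\sigma2 .
\]
By \eqref{layer}, $|M|\le C_\varepsilon\sigma/\kappa$. By (a) and lemma~\ref{lemCollapse}~(i), $\int_MF[u']^p\le CK|M|$. By \eqref{estG} on $M$ and (d) outside $M$,
\[
\gamma\int_{D\setminus D'}G[u']\le C\gamma K^k|M|+C\sigma+\mu(D\setminus D').
\]
This proves \eqref{step}.
\end{proof}

\subsection{Iteration over the scales}

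\begin{proof}[Proof of proposition~\ref{propEmbedded}]
The covariant derivatives of $u(s\,\cdot)$ converge to those of $u$ in $L^p(\Bset^m)$ as $s\uparrow1$. By lemma~\ref{lemCutoff}, we may thus assume that $u$ is defined on $\R^m$ and is constant outside a compact set. Take $\Lambda\ge 1$ so large that $\int_{\R^m}F[u]^p\le1$. Then $u^0=u$, $A^0=\R^m$, $B^0=\varnothing$ and $w^0=(f_k[u]-1)_+^p$ form a configuration at scale $1$. Lemma~\ref{lemStep} gives configurations at the scales $\eta_j=\lambda^{-j}$ such that
\begin{equation}\label{total}
\sum_{j\ge0}\Bigl(\eta_j^{-kp}|M^j|+\int_{M^j}F[u^{j+1}]^p+\int_{D^j\setminus D^{j+1}}G[u^{j+1}]\Bigr)\le\frac{C_*}{\Lambda^p}\int_{\R^m}(|\nabla^ku|-\Lambda)_+^p .
\end{equation}
Almost every point lies in finitely many $M^j$, and $\sup_jF[u^j]\in L^p$. The sequences $\mathbf c[u^j]$ and $D\mathbf c[u^j]$ are thus eventually constant almost everywhere, and dominated in $L^p_{\mathrm{loc}}$. By lemma~\ref{lemACL}, $v=\lim_j u^j$ belongs to $\dot W^{k,p}_{\mathrm{loc}}$. Moreover $F[v]\in L^p(\R^m)$, and $v=u^j$ outside $Z^j=\bigcup_{l\ge j}M^l$. By \eqref{total}, both $|Z^0|$ and $\int_{Z^0}|\nabla^iv|^p$ tend to $0$ as $\Lambda\to\infty$. Hence $\nabla^iv\to\nabla^iu$ in $L^p$ for $0\le i\le k$.

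It remains to prove that $f_i=f_i[v]$ belongs to $L^{kp/i}(\R^m)$. This is known for $i=k$. Let $i<k$ and assume that $f_{i+1}\in L^q(\R^m)$ with $q=kp/(i+1)$. Since $v=u^{j+1}$ on $D^j\setminus D^{j+1}$, the estimate \eqref{total} gives the conclusion outside $D^\infty=\bigcap_jD^j$.

On $D^\infty$ we use Maz'ya's truncation argument. Let $t_j=4K\eta_j^{-i}$. If $Q\subseteq D^j$ is an $\eta_j$-cube with $|Q\cap Z^j|\le|Q|/4$, then by (a) we have $f_i\le t_j$ on at least half of $Q$. The Poincar\'e inequality for $\min\{(f_i-t_j)_+,t_j\}$ gives
\[
t_j^q\,|Q\cap\{f_i>2t_j\}|\le C\eta_j^q\int_{Q\cap\{t_j<f_i<2t_j\}}f_{i+1}^q .
\]
The other $\eta_j$-cubes of $D^j$ have total measure at most $4|Z^j|$. As $(\eta_j/t_j)^q\le\eta_j^{kp}$,
\[
\eta_j^{-kp}\,|D^\infty\cap\{f_i>2t_j\}|\le4\eta_j^{-kp}|Z^j|+C\int_{\{t_j<f_i<2t_j\}}f_{i+1}^q .
\]
The right-hand side is summable in $j$, by \eqref{total} and because the intervals $(t_j,2t_j)$ are disjoint. Since $\eta_j^{-kp}$ is proportional to $t_j^{kp/i}$ and $f_i\in L^p$, it follows that $f_i\in L^{kp/i}(D^\infty)$.
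\end{proof}

\begin{proof}[Proof of theorem~\ref{thmMain}]
The condition is necessary by propositions~\ref{propNoninteger} and~\ref{propInteger}. Conversely, if $\pi_{\lfloor kp\rfloor}(N)\simeq\{0\}$, then maps that are smooth up to the boundary are strongly dense in the embedded space $W^{k,p}_\iota$ on a cube \cite[theorem 1]{bpvs15}. We apply this, on a cube containing $\Bset^m$, to the maps $v_\ell$ of proposition~\ref{propEmbedded}, and we take a diagonal sequence.
\end{proof}

\section{Maps into spheres}

\subsection{A Gagliardo--Nirenberg inequality for the Jacobian}
The intrinsic energy does not control $\int|Dv|^{kp}$. We show that it does control the Jacobian where the target is curved. If the target has dimension $d\le m$ and $s_1\ge\dots\ge s_d$ are the singular values of $Dv$, we set $Jv=s_1\cdots s_d$. The curvature tensor is denoted by $\Rm$.

\begin{propo}\label{propJacobian}
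Let $d=\dim N\le m$, and let $K\subset O\subseteq N$ with $K$ compact and $O$ open. Assume one of the following:
\begin{enumerate}[(a)]
\item $d=2$ and the curvature does not vanish on $O$,
\item $d\ge k$ and the sectional curvature is a nonzero constant on $O$,
\item $d$ is even, $k$ is odd and the Pfaffian of the curvature does not vanish on $O$.
\end{enumerate}
Then there is $C>0$ such that, for every $v\in W^{k,p}_\iota(\Bset^m,N)$,
\[
\int_{v^{-1}(K)}(Jv)^{kp/d}\le C\Bigl(1+\int_{v^{-1}(O)}|\nabla^kv|^p\Bigr).
\]
\end{propo}

For odd $k$ the estimate holds pointwise. For even $k$ it rests on a computation of holonomy.

\begin{lemma}\label{lemHolonomy}
Assume that no sectional curvature vanishes on the compact set $K$. For every small $\delta>0$ there is $c\in(0,\frac12]$ with the following property. Let $\gamma\colon[0,4a]\to\R^2$ parametrize $\partial[0,a]^2$ by arclength, starting at $0$. Let $y\colon[0,4a]\to N$ and $\xi(t)\in\mathcal L(\R^2,T_{y(t)}N)$ be absolutely continuous loops with $y(0)\in K$ and $y'=\xi[\gamma']$. If the singular values $\sigma_1\ge\sigma_2$ of $\xi(0)$ satisfy $\delta/2\le a\sigma_1\le\delta$, then $\int_0^{4a}|\nabla_t\xi|\ge c\,\sigma_2$.
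\end{lemma}

\begin{proof}
By scaling we take $a=1$. Let $\varepsilon=\int|\nabla_t\xi|$, and let $X,Y$ be the columns of $A=\xi(0)$. If $\Pi(t)$ is the parallel transport along $y$, then $|\Pi^{-1}\xi-A|\le\varepsilon$. The pair $(y,\Pi)$ is the horizontal curve of the orthonormal frame bundle driven by the control $\Pi^{-1}y'$.

Let $\Gamma(A)$ be the end point of the horizontal curve with the same origin that is driven by $A[\gamma']$, that is, successively by $X,Y,-X,-Y$. We regard the frame bundle as a submanifold of a Euclidean space. By Gronwall's lemma, $|(y(4),\Pi(4))-\Gamma(A)|\le C\varepsilon$.

The smooth map $\Gamma$ is a commutator of flows, and its Taylor polynomial of order two at $0$ is $(y(0),\id\pm\Rm(X,Y))$. The derivative of the remainder is thus $O(|A|^2)$. The remainder vanishes when $X$ and $Y$ are collinear, since the flows then commute. As $A$ is at distance $\sigma_2$ from a matrix of rank at most one, the remainder is bounded by $C\sigma_1^2\sigma_2$.

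Since $\xi(4)=A$, we have $|\Pi(4)A-A|\le\varepsilon$, and therefore
\[
c_0\sigma_1^2\sigma_2\le|\Rm(X,Y)A|\le\varepsilon+C\sigma_1(\varepsilon+\sigma_1^2\sigma_2),
\]
where $c_0>0$ bounds from below the modulus of the sectional curvatures on $K$. The conclusion follows when $C\delta\le c_0/2$.
\end{proof}

\begin{proof}[Proof of proposition~\ref{propJacobian}]
We shrink $O$ so that the assumptions hold uniformly on it. At almost every point, the $k$-jet of $v$ is the jet of a smooth map into $N$. Pointwise inequalities can thus be checked for smooth maps, for which $\nabla_X\nabla_Y-\nabla_Y\nabla_X$ acts as $\Rm(\partial_Xv,\partial_Yv)$ when $X,Y$ are constant vectors.

\emph{The case $k=2l+1$.} Let $(e_i)$ be an orthonormal basis of $T_vN$ such that the $s_ie_i$ are the images of orthonormal vectors under $Dv$. We apply $l$ commutators to a first derivative. Since $\Rm(e_i,e_j)$ is skew-symmetric, we get for all $i,j,r$
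\begin{equation}\label{commutator}
C|\nabla^kv|\ge(s_is_j)^ls_r\,|\Rm(e_i,e_j)^le_r|\ge(s_is_j)^ls_r\,|\Rm(e_i,e_j)e_r|^l .
\end{equation}
In cases (a) and (b), we take $(i,j,r)=(1,2,1)$ and obtain $C|\nabla^kv|\ge(s_1s_2)^{k/2}\ge(Jv)^{k/d}$ on $v^{-1}(O)$.

In case (c), one term of the Pfaffian is bounded away from zero. There are thus two partitions of $\{1,\dots,d\}$ into pairs $\{i_a,j_a\}$ and $\{r_a,r'_a\}$, with $1\le a\le d/2$, such that $|g(\Rm(e_{i_a},e_{j_a})e_{r_a},e_{r'_a})|\ge c$ for every $a$. By \eqref{commutator} with $r=r_a$ and $r=r_a'$,
\[
C|\nabla^kv|\ge(s_{i_a}s_{j_a})^l(s_{r_a}s_{r'_a})^{1/2}.
\]
The product over $a$ gives $C|\nabla^kv|^{d/2}\ge(Jv)^{k/2}$.

\emph{The case $k=2l+2$.} The ball is a finite union of sets $E$, for each of which there is a nondegenerate parallelepiped with a vertex at $0$ whose translates by the points of $E$ stay in the ball. After a linear change of variables, it suffices to estimate the integral over a set $E$ such that $v$ is defined on $E+[0,1]^m$.

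For a coordinate plane, let $\sigma_1\ge\sigma_2$ be the singular values of the restriction of $Dv$, and let $h$ be the norm of the restriction of $\nabla^2v$. Set $\tau=\sigma_1\sigma_2$ in case (a) and $\tau=\sigma_2^2$ in case (b). If we select a longest partial derivative, and then one that is farthest from its span, we get a plane for which $s_1\le C\sigma_1$ and $s_2\le C\sigma_2$. In case (b) we have $(Jv)^{k/d}\le s_1s_2^{k-1}$, because $d\ge k$. In both cases it thus suffices to bound the integral of $(\sigma_1\sigma_2\tau^l)^p$ for each coordinate plane, say that of $x_1,x_2$.

We claim that
\begin{equation}\label{second}
\tau^lh\le C|\nabla^kv|\qquad\text{on }v^{-1}(O).
\end{equation}
We may assume that $l\ge1$ and $\sigma_2>0$. Let $V$ be the span of $\partial_1v$ and $\partial_2v$. The operator $\mathcal R=\Rm(\partial_1v,\partial_2v)$ vanishes on $V^\perp$. On $V$, it is a rotation multiplied by a factor comparable to $\sigma_1\sigma_2$. For $i,j\in\{1,2\}$, both $\mathcal R^l\nabla_i\partial_jv$ and $\nabla_i(\mathcal R^l\partial_jv)$ are bounded by $C|\nabla^kv|$. The first bound controls $(\sigma_1\sigma_2)^l$ times the component of $\nabla_i\partial_jv$ in $V$, which settles case (a). For the other component, write $\mathcal R^l\partial_jv=\sum_{r=1}^2b_{jr}\partial_rv$. The inverse of the matrix $(b_{jr})$ has norm at most $C(\sigma_1\sigma_2)^{-l}\sigma_1/\sigma_2\le C\sigma_2^{-2l}$. The component of $\nabla_i(\mathcal R^l\partial_jv)$ in $V^\perp$ is $\sum_rb_{jr}(\nabla_i\partial_rv)^\perp$. This proves \eqref{second}.

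The set where $\sigma_1<1$ contributes a constant. For an integer $i\ge0$, set
\[
E^i=E\cap v^{-1}(K)\cap\{2^i\le\sigma_1<2^{i+1}\},\qquad A^i=v^{-1}(O)\cap\{2^{i-1}\le\sigma_1\le2^{i+2}\},
\]
and $a=2^{-i-1}\delta$, with $\delta$ small. For almost every $x\in E^i$, lemma~\ref{lemHolonomy} applies to $v$ and the restriction of $Dv$ along the loop $x+a\,\partial[0,1]^2$. Consider the initial arc of this loop on which the integral of $h$ reaches $c\,\sigma_2(x)$. On this arc, $\sigma_1$ and $\sigma_2$ vary by at most $\sigma_2(x)/2$. Its image has length at most $8\delta$, and so it stays in $O$. Thus the arc lies in $A^i$, and \eqref{second} gives
\[
(\sigma_1\sigma_2\tau^l)(x)\le C\fint_{\partial[0,1]^2}\bigl(|\nabla^kv|\mathbf 1_{A^i}\bigr)(x+ay)\,dy .
\]
By Jensen's inequality and Fubini's theorem, $\int_{E^i}(\sigma_1\sigma_2\tau^l)^p\le C\int_{A^i}|\nabla^kv|^p$. The sets $A^i$ have bounded overlap, and we sum over $i$.
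\end{proof}

\subsection{Removing the singularities}
From now on $kp=n$. Following \cite{hajlasz,bpvs13}, we compose a Sobolev map with a null-homotopic map of the target that is the identity outside a small set. We let this set be an ellipsoid that depends on the point of the domain. The cost is then governed by $Jv$ instead of $|Dv|^n$.

\begin{propo}\label{propRemoval}
Let $N=(\Sset^n,g)$ and let $K\subseteq N$ be compact with nonempty interior. For every $v\in W^{k,p}_\iota(\Bset^m,N)$ there are maps $u_\ell\in C^\infty(\overline{\Bset}{}^m,N)$ such that $\nabla^ju_\ell\to\nabla^jv$ in measure for $0\le j\le k$ and
\[
\limsup_{\ell\to\infty}\int_{\Bset^m}|\nabla^ku_\ell|^p\le C\Bigl(1+\int_{\Bset^m}|\nabla^kv|^p+\int_{v^{-1}(K)}Jv\Bigr),
\]
where $C$ does not depend on $v$.
\end{propo}

\begin{proof}
Let $\psi\colon N\to\R^n$ be a smooth map that sends the closure of an open set $O\subseteq K$ diffeomorphically onto $\overline{\Bset}{}^n_2$, and let $z=\psi\circ v$.

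For a matrix $Z\in\R^{n\times m}$, the infimum of $|AZ|^n$ over the positive definite symmetric matrices $A$ of determinant $1$ is at most $C\sqrt{\det ZZ^{T}}$: take $A$ proportional to $(ZZ^T+\tau\id)^{-1/2}$ and let $\tau\to0$. We minimize pointwise over large finite sets of such matrices, including the identity, and then mollify $\log A$. By dominated convergence we obtain a smooth field $A$ of such matrices on $\overline{\Bset}{}^m$ with
\begin{equation}\label{anisotropy}
\int_{v^{-1}(O)}|A\,Dz|^n\le1+C\int_{v^{-1}(K)}Jv .
\end{equation}

Fix maps $\beta_y\colon\R^n\to N$ of degree $-1$ for the orientation given by $\psi$, depending smoothly on $y\in\overline{\Bset}{}^n$, and equal to $(\psi|_O)^{-1}(y)$ outside $\Bset^n_{1/2}$. Fix $\chi\in C^\infty(\R^n,[0,1])$ with $\chi=0$ on $\Bset^n_{4/3}$ and $\chi=1$ outside $\Bset^n_{5/3}$. Let $\varepsilon\|A^{-1}\|_\infty\le1/4$ and $y\in\Bset^n$. For $\xi\in O$ we write $\zeta=A(x)(\psi(\xi)-y)/\varepsilon$, and we define
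\[
\mathcal G(x,\xi)=\begin{cases}\beta_y(\zeta)&\text{if }\xi\in O\text{ and }|\zeta|\le1,\\
(\psi|_O)^{-1}\bigl(y+\varepsilon\chi(\zeta)A(x)^{-1}\zeta\bigr)&\text{if }\xi\in O\text{ and }1\le|\zeta|\le2,\\
\xi&\text{otherwise.}\end{cases}
\]
This map is smooth on $\overline{\Bset}{}^m\times N$, and $\mathcal G(x,\cdot)$ has degree $0$. Hence $\mathcal G$ is homotopic to a constant and extends to a smooth map from $\overline{\Bset}{}^m\times\R^\nu$ to $N$. We compose this extension with uniformly bounded smooth approximations of $v$ in $W^{k,p}(\Bset^m,\R^\nu)$. By the Gagliardo--Nirenberg inequality, $w(x)=\mathcal G(x,v(x))$ is a strong limit of smooth maps in $W^{k,p}_\iota(\Bset^m,N)$.

We have $w=v$ outside the set $E$ where $v\in O$ and $\zeta=A(z-y)/\varepsilon$ satisfies $|\zeta|<2$. Let $H=1+\sum_{j=1}^k|D^jv|^{1/j}\in L^n$. On $E$ we have $|D\zeta|\le\varepsilon^{-1}|A\,Dz|+C_A$ and $|D^j\zeta|\le C_A\varepsilon^{-1}H^j$. As a function of $(x,\zeta)$, the map $\mathcal G$ has derivatives of order at most $k$ bounded by $C_A$, and those taken in $\zeta$ only are bounded independently of $A$. Therefore
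\[
|\nabla^kw|\le C\varepsilon^{-k}|A\,Dz|^k+C_A\varepsilon^{1-k}H^k\qquad\text{on }E .
\]
As $\det A=1$, for each $x$ the set of those $y$ for which $x\in E$ has measure at most $C\varepsilon^n$. By Fubini's theorem, there is $y$ such that $|E|\le C\varepsilon^n$ and
\[
\int_E|\nabla^kw|^p\le C\int_{v^{-1}(O)}|A\,Dz|^n+C_A\varepsilon^p\int_{\Bset^m}H^n .
\]
We let $\varepsilon\to0$, and conclude by \eqref{anisotropy} and a diagonal argument.
\end{proof}

\begin{proof}[Proof of theorem~\ref{thmSphere}~(i) and (ii)]
Proposition~\ref{propJacobian} applies, with $d=n=kp$, to some compact set $K$ with nonempty interior. For (i), this is case (b). For (ii), the Pfaffian does not vanish identically, by the Chern--Gauss--Bonnet formula, and we are in case (a) or (c). Given $u\in\dot W^{k,p}(\Bset^m,N)$, the maps $v_\ell$ of proposition~\ref{propEmbedded} thus satisfy $\sup_\ell\int_{\Bset^m\cap v_\ell^{-1}(K)}Jv_\ell<\infty$. We apply proposition~\ref{propRemoval} to each of them and take a diagonal sequence.
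\end{proof}

\subsection{Spheres of odd dimension}
Let $n=2q-1$ with $q\ge2$, and let $k\ge3$. Endow $\Cset$ with a metric $dr^2+\phi(r)^2d\theta^2$, where $\phi$ is smooth and positive on $(0,\infty)$, equal to $\sin r$ for $r\le1/4$, and constant for $r\ge1/2$. Let $\beta$ be smooth and unbounded, with $\beta=0$ on $[0,1]$ and $\beta'>0$ on $(1,\infty)$. We set
\[
N=\Bigl\{z\in\Cset^q:\sum_{i=1}^q\beta(|z_i|)=1\Bigr\},
\]
with the metric induced by the product metric. Each ray from the origin meets $N$ once, transversally. Thus $N$ is diffeomorphic to $\Sset^n$, and there is a smooth radial projection $\Pi\colon\Cset^q\setminus\{0\}\to N$. The metric has two product structures:
\begin{itemize}
\item where $|z_i|>1/2$, the circle described by $\arg z_i$ is a Riemannian factor of $N$;
\item where $|z_i|<1$, the disc described by $z_i$ is a Riemannian factor of $N$.
\end{itemize}
For $n=3$, such metrics are familiar from the geometry of graph manifolds; see \cite{fz}.

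As in \cite{bethuel20,dvs}, we produce about $R^{n+1}$ singularities of the same sign with an energy of order $R^{n+1}$, and we show that the cost of connecting them is of larger order. The first product structure yields the construction, and the second one the lower bound.

\begin{lemma}\label{lemCloud}
For arbitrarily large $R$, there are a set $\Sigma\subset\Bset^{n+1}_{R/2}$ of at least $cR^{n+1}$ points at mutual distances at least $1$, and a map $U\in C^\infty(\R^{n+1}\setminus\Sigma,N)$ of degree $1$ around each of them, such that
\[
|\nabla^iU|\le CR^{k-i}+C\dist(\cdot,\Sigma)^{-i}\qquad(1\le i\le k).
\]
The constants $c,C>0$ do not depend on $R$.
\end{lemma}

\begin{proof}
Let $w_j=4^{j/3}$, $l_0=4$ and $l_{j+1}=2l_j+3w_j$, so that $2^j\le l_j\le C2^j$. Let $P^j\subset\Cset$ be the closed square of side $l_j$ centred at $0$. Then $P^{j+1}$ contains four translates $a+P^j$, separated from each other and from $\partial P^{j+1}$ by channels of width $w_j$.

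There is a map $\sigma_j$ into $\Sset^1$, smooth away from the four centres, that equals $(z-a)/|z-a|$ near each $a+P^j$, equals $(z/|z|)^4$ near $\partial P^{j+1}$ and outside $P^{j+1}$, and satisfies $|D^i\arg\sigma_j|\le Cw_j^{-i}$ outside the four squares. Indeed, on the $w_j/3$-neighbourhood of each of these five regions, the product $\prod_a(z-a)/|z-a|$ differs from the required map by a single-valued phase whose derivatives of order $i\ge0$ are $O(w_j^{-i})$. It suffices to cut off these phases at scale $w_j$.

Let $s_0(z)=\psi(|z|)z/|z|$, where $\psi$ is smooth and nondecreasing, $\psi(r)=r$ near $0$ and $\psi=1$ on $[\frac12,\infty)$. Define $s_{j+1}=s_j(\cdot-a)$ on each $a+P^j$, and $s_{j+1}=(\sigma_j)^{4^j}$ elsewhere. By induction, $s_j$ is smooth and equals $(z/|z|)^{4^j}$ near $\partial P^j$ and outside $P^j$. Fix $J$ and let $R=2q\,l_J$. The zero set $Z$ of $s=s_J$ has $4^J$ points, and $s$ is a translate of $s_0$ within distance $2$ of each of them. Where $\dist(z,Z)>1/2$ we have $|s|=1$ and, since $k\ge3$,
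\begin{equation}\label{phase}
|D^i\arg s|\le C\max_{0\le j\le J}4^{j(1-i/3)}\le CR^{k-i}\qquad(1\le i\le k).
\end{equation}

We identify $\R^{n+1}$ with $\Cset^q$, and we set $\Sigma=Z^q$ and $U(z)=\Pi(s(z_1),\dots,s(z_q))$. Given $z$, let $I$ be the set of indices $i$ with $\dist(z_i,Z)>1/2$. If $I$ is empty, then near $z$ the map $U$ is a translate of a fixed map, which equals $\Pi$ near the origin. This gives the degree and the estimate.

Otherwise, for $i\in I$ the modulus $|s(z_i)|=1$ is the largest one, and so $|U_i|>1$. Near $U(z)$, the manifold $N$ is the Riemannian product of the flat torus with coordinates $(\arg z_i)_{i\in I}$ and of the slice where these arguments vanish. The first component of $U$ is $(\arg s(z_i))_{i\in I}$, to which \eqref{phase} applies. The second one is obtained by replacing $s(z_i)$ by $1$ for $i\in I$, and its derivatives are bounded independently of $J$.
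\end{proof}

Let $\omega$ be a $2$-form on $\Cset$ of integral $1$, compactly supported in $\{|z|<1/4\}$, and let $\omega_i$ be its pullback to $N$ by the coordinate $z_i$. The next lemma combines the usual estimate of the Hopf invariant (see \cite{riviere}) with the concentration-compactness argument of \cite{lions}.

\begin{lemma}\label{lemDegree}
Let $f_\ell,f\colon\Sset^n\to N$ be Lipschitz maps with $\deg f_\ell=0$. Assume that $(f_\ell)$ is bounded in $W^{1,n}$ and converges to $f$ almost everywhere, and that $\sum_i|f_\ell^*\omega_i|^{n/2}$ converges weakly to a measure $\mu$. Then
\[
|\deg f|\le C\sum_{x\in\Sset^n}\mu(\{x\})^{1+1/n}.
\]
\end{lemma}

\begin{proof}
Let $\alpha$ be the pullback by $z_1$ of a primitive of $\omega$, and let $\gamma=\omega_2\wedge\dots\wedge\omega_q$, which is exact. The form $\gamma$ is supported in the product of a circle of radius larger than $1$ with $q-1$ discs. Hence $\int_N\alpha\wedge\gamma=\pm1$.

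By the weak continuity of minors of order less than $n$, we have $f_\ell^*\omega_1\rightharpoonup f^*\omega_1$ in $L^{n/2}$ and $f_\ell^*\gamma\rightharpoonup f^*\gamma$ in $L^{n/(n-1)}$. Hodge theory gives $1$-forms $b_\ell$ with $db_\ell=f_\ell^*\omega_1-f^*\omega_1$, $d^*b_\ell=0$ and $b_\ell\rightharpoonup0$ in $W^{1,n/2}$. Since $f_\ell^*\alpha-f^*\alpha-b_\ell$ is closed and $f_\ell^*\gamma$ is exact,
\[
0=\int f_\ell^*(\alpha\wedge\gamma)=\int(f^*\alpha+b_\ell)\wedge f_\ell^*\gamma .
\]
Thus $|\deg f|=\lim_\ell|\int b_\ell\wedge f_\ell^*\gamma|$.

Let $\chi$ be a smooth function with $0\le\chi\le1$, supported in a closed ball $B$. The Gaffney and Sobolev inequalities and Rellich's theorem give $\limsup_\ell\|\chi b_\ell\|_{L^n}\le C(\mu(B)+C_f|B|)^{2/n}$. Moreover $\limsup_\ell\|f_\ell^*\gamma\|_{L^{n/(n-1)}(B)}\le C\mu(B)^{(n-1)/n}$. We take a partition of unity subordinate to a covering by balls of radius $\rho$ with bounded overlap. With $\tilde\mu=\mu+C_f\,dx$, we get
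\[
|\deg f|\le C\sum_B\tilde\mu(B)^{1+1/n}\le C\int_{\Sset^n}\tilde\mu(\overline B_{2\rho}(x))^{1/n}\,d\tilde\mu(x).
\]
We conclude by letting $\rho\to0$.
\end{proof}

\begin{proof}[Proof of theorem~\ref{thmSphere}~(iii)]
Suppose that smooth maps are weakly dense, and take $R$, $\Sigma$ and $U$ from lemma~\ref{lemCloud}. No constant below depends on $R$. By lemma~\ref{lemUniform}, there are smooth maps $u_\ell$ converging to $U$ almost everywhere in $\Bset^{n+1}_R$ with $\int|\nabla^ku_\ell|^p\le CR^{n+1}$.

The $i$th coordinate of $u_\ell$ takes its values in a fixed disc, which we regard as a part of a closed surface. By the second product structure, where its modulus is less than $1/4$, its $k$th covariant derivative is bounded by $|\nabla^ku_\ell|$. Proposition~\ref{propJacobian}~(a), rescaled to $\Bset^{n+1}_R$, gives
\[
\int_{\Bset_R^{n+1}}\sum_{i=1}^q|u_\ell^*\omega_i|^{n/2}\le CR^{n+1}.
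\]
By lemma~\ref{lemLower}, this remains true if we add $\tau\sum_j|\nabla^ju_\ell|^p$ to the integrand, for a small $\tau>0$.

For a translate of the unit grid, let $\Gamma$ be the union of the boundaries of its cubes contained in $\Bset_R^{n+1}$. By Fubini's theorem and Fatou's lemma, we can choose the translate and a subsequence with the following properties: $\Gamma\cap\Sigma=\varnothing$; $u_\ell\to U$ almost everywhere on $\Gamma$; by \eqref{sobolev}, $(u_\ell)$ is bounded in $W^{1,n}(\Gamma)$; and $\sum_i|u_\ell^*\omega_i|^{n/2}\,\mathcal H^n|_\Gamma$ converges weakly to a measure $\mu$ with
\begin{equation}\label{mass}
\mu(\Gamma)\le CR^{n+1}.
\end{equation}
Lemma~\ref{lemDegree} is invariant under scaling and, up to the constant, under bi-Lipschitz changes of variables. For every cube $Q\subset\Bset_R^{n+1}$ that is a union of cubes of the grid, it gives
\begin{equation}\label{atoms}
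\#(Q\cap\Sigma)\le C\sum_{x\in\partial Q}\mu(\{x\})^{1+1/n}\le C\mu(\partial Q)\max_{x\in\partial Q}\mu(\{x\})^{1/n}.
\end{equation}

Fix an integer $r$ with $1\le r\le R/(4q)$, and consider all such cubes of side $r$. There are at most $CR^{n+1}$ of them. Each contains at most $Cr^{n+1}$ points of $\Sigma$, and each point of $\Sigma$ lies in $r^{n+1}$ of them. Hence at least $cR^{n+1}$ of them contain at least $cr^{n+1}$ points of $\Sigma$. A point lies on the boundary of at most $Cr^n$ cubes, so that $\sum_Q\mu(\partial Q)\le Cr^nR^{n+1}$ by \eqref{mass}. At least half of the cubes just selected thus satisfy $\mu(\partial Q)\le C_1r^n$. By \eqref{atoms}, the boundary of each of these carries an atom $x$ with
\[
c_1r^n\le\mu(\{x\})\le C_1r^n .
\]
There are therefore at least $cR^{n+1}/r^n$ distinct atoms in this range, and their total mass is at least $c_2R^{n+1}$.

We let $r$ run through the powers of a fixed integer, large enough for these ranges to be disjoint. This gives $\mu(\Gamma)\ge cR^{n+1}\log R$, which contradicts \eqref{mass} when $R$ is large.
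\end{proof}

The following cases are not covered by our results.

\begin{open}\label{openQuestion}
Let $kp=n$. Does weak density hold for every metric on $\Sset^n$ when $n\ge4$ and $k$ are both even, or when $n$ is odd and $k=2$? What is the least bound on $\dim N$ under which theorem~\ref{thmMain} holds?
\end{open}

\end{document}
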